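# Bosons in a double well: the quantum rotor limit and sharp number fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ mean-field bosons in a symmetric double well, for any fixed repulsive coupling, when $N$ and the distance between the wells tend to infinity at arbitrary relative speed. We prove that the spectrum below the single-well Bogoliubov gap is asymptotically that of a quantum rotor. We deduce the exact asymptotics of the variance of the occupation numbers in the ground state. It is of order $1+N\sqrt t$, where $t$ is the tunneling gap. Complete Bose–Einstein condensation holds if and only if $N^2t\to\infty$. Previously only the variance bound $o(N)$ was known, for $t\ll 1/N$ or for small coupling.

## 1. Introduction

### 1.1 The model

Fix $d\le3$, $s\ge2$ and $\lambda>0$. Let $w\not\equiv0$ be bounded, compactly supported, even, and invariant under the reflection $x^1\mapsto-x^1$. Assume $w\ge0$ and $\hat w\ge0$. Then $\hat w\in L^1$, and we take $w$ continuous. On $L^2_{\rm sym}(\mathbb R^{dN})$ consider
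$$H=\sum_{j=1}^N\big(-\Delta_j+V(x_j)\big)+\frac{\lambda}{N-1}\sum_{i<j}w(x_i-x_j),\qquad V(x)=\min_\pm|x\mp x_L|^s,$$
where $x_L=(L/2,0,\dots,0)$. Let $E_0<E_1\le\dots$ be its eigenvalues and $\Psi_0$ its ground state.

All limits are taken as $\min(N,L)\to\infty$, with **no relation between $N$ and $L$**. Constants are independent of $N$ and $L$. We write $\mathcal N_f=a^*(f)a(f)$, $\langle A\rangle_\Psi=\langle\Psi,A\Psi\rangle$ and $D(\rho)=\iint\rho(x)w(x-y)\rho(y)\,dx\,dy$.

Let $u>0$ be the normalized minimizer of $\int(|\nabla u|^2+Vu^2)+\frac\lambda2D(u^2)$, and $e_L$ the minimum. It is the zero-energy ground state of
$$h=-\Delta+V+\lambda w*u^2-\mu,$$
where $\mu$ is the chemical potential. Let $t$ be the second eigenvalue of $h$. Olgiati and Rougerie [OR, Theorem 2.1(i)] proved that
$$t=T^{1+o(1)},\qquad T=e^{-2\mathcal A(L/2)},\qquad \mathcal A(r)=\frac{r^{1+s/2}}{1+s/2}.\tag{1.1}$$
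The corresponding normalized eigenfunction $v$ is odd in $x^1$, and we take it positive for $x^1>0$. Put $u_{1,2}=(u\pm v)/\sqrt2$.

Each well holds half of the particles, so the relevant single-well coupling is $\lambda/2$. Let $\varphi>0$ be the normalized minimizer of
$$\mathcal E_{\rm H}[f]=\int\big(|\nabla f|^2+|x|^sf^2\big)+\frac\lambda4D(f^2),$$
and $e_{\rm H}$ the minimum. It is the zero-energy ground state of $h_\infty=-\Delta+|x|^s+\frac\lambda2w*\varphi^2-\mu_\infty$. Put $\varphi_\pm=\varphi(\cdot\mp x_L)$.

### 1.2 Previous results

Rougerie and Spehner [RS] treated the regime $N\le T^{-(1-\epsilon)}$. They computed $E_0$ up to $o(1)$ and proved $\langle(\mathcal N_{\varphi_\pm}-N/2)^2\rangle_{\Psi_0}=o(N)$. They conjectured that the fluctuations are reduced whenever $L\to\infty$, and that the one-body density matrix changes its nature at $t\approx N^{-2}$.

The strongest later result that I know of is due to Olgiati, Rougerie and Spehner [ORS]. For $T\sim N^{-a}$ with $a>0$, and for **sufficiently small $\lambda$**, they computed $E_0$ up to $o(1)$ and proved $\langle(\mathcal N_{u_1}-\mathcal N_{u_2})^2\rangle_{\Psi_0}=o(N)$, without a rate. They left three problems open:

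- removing the smallness of $\lambda$;
- proving a variance bound of essentially the size $\max(NT^{1/2},1)$, as also conjectured in [O];
- describing the low-lying excitation spectrum.

We solve the first two problems, with exact asymptotics in terms of $t$. We solve the third for all levels below the Bogoliubov gap.

### 1.3 New results

The single-well Bogoliubov Hamiltonian acts on the Fock space over $\{\varphi\}^\perp$. In a real orthonormal basis $(g_i)$ it is
$$\mathbb H=d\Gamma(h_\infty)+\frac\lambda4\sum_{i,j}w_{ij}\,(2a_i^*a_j+a_i^*a_j^*+a_ia_j),\qquad w_{ij}=\iint (g_i\varphi)(x)\,w(x-y)\,(g_j\varphi)(y).$$
It has a simple lowest eigenvalue $e_{\rm B}$, with a gap $\gamma_{\rm B}>0$ above it [GS, LNSS]. Let $m_r$ be the $r$-th moment of the number operator in its ground state.

We have $m_2>m_1^2$. Indeed $\sum_i w_{ii}=w(0)-D(\varphi^2)>0$, so the pair creation term is injective, and no eigenvector of $\mathbb H$ has a definite particle number.

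Define the charging constant as the following minimum over real $z$:
$$\kappa=\min_{z\perp\varphi}\Big\{\langle z,h_\infty z\rangle+\lambda D(\varphi^2+\varphi z)\Big\}.\tag{1.2}$$
The two terms cannot vanish together, so $\kappa>0$. Since $w*\varphi^2$ is not constant, $z=0$ is not a critical point, so $\kappa<\lambda D(\varphi^2)$.

The **rotor** acts on $\ell^2(\mathbb Z+N/2)$:
$$H_{\rm rot}=\frac\kappa N\,k^2+\frac{Nt}4\,\partial^*\partial,\qquad(\partial c)_k=c_{k+1}-c_k .$$
Let $\varepsilon_0<\varepsilon_1\le\dots$ be its eigenvalues and $\psi>0$ its normalized ground state. Put
$$\sigma^2=\sum_kk^2\psi_k^2,\qquad p=\tfrac14\|\partial\psi\|^2,\qquad\omega=\sqrt t+N^{-1}.$$

**Theorem 1 (spectrum).** There is a number $E_*=Ne_L+2e_{\rm B}-\frac\lambda4D(\varphi^2)+o(1)$ such that, for each fixed $\gamma_0\in(0,\gamma_{\rm B})$,
$$E_j-E_*=(1+o(1))\,\varepsilon_j+O(t^{5/8}),$$
uniformly over all $j$ with $\min(\varepsilon_j,E_j-E_*)\le\gamma_0$.

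Let $Z=\frac12\sum_j\operatorname{sgn}x_j^1$. This is the number of particles in the right half-space minus $N/2$.

**Theorem 2 (ground state).** The following hold in the state $\Psi_0$.

(a) $\sum_k|\mathbb P(Z=k)-\psi_k^2|\to0$ and $\langle Z^2\rangle=\sigma^2+o(1+\sigma^2)$.

(b) For $f\in\{u_1,u_2,\varphi_+,\varphi_-\}$,
$$\operatorname{Var}\mathcal N_f\sim\sigma^2+m_2-m_1^2,\qquad\big\langle(\mathcal N_{u_1}-\mathcal N_{u_2})^2\big\rangle\sim4\sigma^2+2(m_2-m_1^2).$$
Moreover $\langle(\mathcal N_f-N/2)^2\rangle\sim\sigma^2+m_2$ for $f=u_1,u_2$. The same holds for $f=\varphi_\pm$ if $Nt=O(1)$, which includes the regime of [RS]. All these quantities are bounded above and below by positive multiples of $1+N\sqrt t$.

(c) The one-body density matrix $\varrho^{(1)}$, normalized to trace one, satisfies
$$\big\|\varrho^{(1)}-(1-p)|u\rangle\langle u|-p|v\rangle\langle v|\big\|_1\to0 .$$
Also $t\langle\mathcal N_v\rangle=Ntp+o(\omega)$.

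### 1.4 The three regimes

Put $\beta=N^2t/(4\kappa)$. By Fourier series, $(N/\kappa)H_{\rm rot}$ is the Mathieu operator $-\frac{d^2}{d\theta^2}+2\beta(1-\cos\theta)$ on $(-\pi,\pi)$. The boundary conditions are periodic for even $N$ and antiperiodic for odd $N$. Call its eigenvalues $r_j(\beta)$.

As $\beta\to\infty$, the standard harmonic approximation [Si] gives $r_j\sim(2j+1)\sqrt\beta$. It also shows that the ground state, in the variable $y=\beta^{1/4}\theta$, converges in $L^2$ to $\pi^{-1/4}e^{-y^2/2}$. Since $r_0$ is concave, the Feynman–Hellmann formula gives
$$4p=r_0'\sim\frac1{2\sqrt\beta},\qquad\sigma^2=r_0-\beta r_0'\sim\frac{\sqrt\beta}2 .$$
On even sequences the lowest eigenvalue is simple for every $\beta\ge0$, and the eigenvalues are continuous in $\beta$. Hence, uniformly in $\beta$,
$$\varepsilon_0\le C\omega,\qquad1+\sigma^2\asymp N\omega,\qquad H_{\rm rot}-\varepsilon_0\ge\omega/C\ \text{ on even sequences orthogonal to }\psi.\tag{1.3}$$
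The theorems therefore give the following.

**Corollary 3.**

1. *Josephson regime, $N^2t\to\infty$.* Here $Z/\sigma$ is asymptotically a standard Gaussian, $p\to0$, and for fixed $j\ge1$,
$$\langle Z^2\rangle\sim\operatorname{Var}\mathcal N_f\sim\frac N4\sqrt{\frac t\kappa},\qquad E_j-E_0\sim j\sqrt{\kappa t},\qquad\langle\mathcal N_v\rangle\sim\frac14\sqrt{\frac\kappa t}.$$
2. *Crossover, $\beta\to\beta_0\in(0,\infty)$ with $N$ of fixed parity.* Here $N(E_j-E_0)\to\kappa\,(r_j(\beta_0)-r_0(\beta_0))$. The variable $Z$ has a nondegenerate discrete limit law, and $p$ has a limit in $(0,\frac12)$.
3. *Fock regime, $N^2t\to0$.* The pair $(\langle Z^2\rangle,p)$ tends to $(0,\frac12)$ for even $N$, and to $(\frac14,\frac14)$ for odd $N$.

In particular, $\|\varrho^{(1)}\|\to1$ if and only if $N^2t\to\infty$.

The rotor description was predicted in the physics literature [ZSL, PKSL]. The two-mode Bose–Hubbard model in [ORS] has $\lambda D(\varphi^2)$ in place of $\kappa$. Its charging constant is therefore too large for every $\lambda>0$, because it ignores the change of shape of each condensate with its population. Compare the physics discussion in [BFM].

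The $o(1)$ errors above are not quantified. In the Fock regime we make no claim about the splitting of nearly degenerate levels.

**Method.** We compare $H$ with two exactly decoupled wells plus a rank-one hopping term, using one-body unitaries (Sections 2 and 3). We then use the *exact* many-body ground states of the decoupled wells. The errors of Bogoliubov theory may exceed $\omega$, but they are absorbed in $E_*$: only a second difference of single-well energies has to be computed (Section 4). We borrow the excitation map from [LNSS], the use of the imbalance as an $\ell^2$ variable from [ORS], and weighted estimates from [Ag].

## 2. One-body estimates

From now on $N$ and $L$ are large, and parity of functions refers to $x^1$. Let $\Lambda_{1,2}=\{\pm x^1>0\}$. Fix $R>1$ with $\operatorname{supp}w\subset B(0,R-1)$, and let $S=\{|x^1|<R\}$.

### 2.1 The decoupled operator

Consider the form
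$$\mathfrak q(f)=\int_{\Lambda_1\cup\Lambda_2}|\nabla f|^2+(V+\lambda w*u^2-\mu)|f|^2$$
on $\mathcal Q^\circ=\{f\in H^1(\Lambda_1\cup\Lambda_2):V^{1/2}f\in L^2\}$. Its restriction to $\mathcal Q=\mathcal Q^\circ\cap H^1(\mathbb R^d)$ is the form of $h$.

On $\mathcal Q^\circ$ it defines an operator $h^\circ$, the direct sum of a Neumann operator $h_L$ on $\Lambda_1$ and its mirror image. The operator $h_L$ is equivalent to $h$ on even functions. So $h^\circ\ge0$, and its kernel is spanned by $\varphi_i=\sqrt2\,u1_{\Lambda_i}$, $i=1,2$.

Put $v^\circ=\operatorname{sgn}(x^1)u$. Let $P$ and $P^\circ$ project onto $\operatorname{span}(u,v)$ and $\operatorname{span}(u,v^\circ)$. Put $Q=1-P$ and $Q^\circ=1-P^\circ$. The superscript $\sharp$ stands for either $\circ$ or no superscript.

**Lemma 2.1.** Move the origin to $x_L$, and extend functions and resolvents by zero outside $\Lambda_1$. Then $\varphi_1\to\varphi$ in $L^2$, $\mu\to\mu_\infty$, $D(u^2)\to\frac12D(\varphi^2)$, and $(h_L+1)^{-1}\to(h_\infty+1)^{-1}$ in norm. Consequently $h^\sharp\ge\gamma Q^\sharp$ for a fixed $\gamma>0$.

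*Proof.* Testing with two mirror copies of a compactly supported function gives $\limsup e_L\le e_{\rm H}$. Since $w\ge0$,
$$e_L\ge\int_{\Lambda_1}\big(|\nabla\varphi_1|^2+V\varphi_1^2\big)+\frac\lambda4D(\varphi_1^2).\tag{2.1}$$
In the new coordinates the half-spaces exhaust $\mathbb R^d$, and $V=|x|^s$ on them. Sequences of bounded norm and energy are therefore precompact in $L^2$. Lower semicontinuity and uniqueness of the minimizer give $\varphi_1\to\varphi$ and $e_L\to e_{\rm H}$.

In particular $\int_Su^2\to0$. So $\lambda w*u^2-\frac\lambda2w*\varphi^2\to0$ uniformly on $\Lambda_1$, and $D(u^2)$ and $\mu=e_L+\frac\lambda2D(u^2)$ converge as stated.

If $g_L\rightharpoonup g$, then $(h_L+1)^{-1}g_L$ is precompact for the same reason. Testing against $C_c^\infty$ identifies its limit as $(h_\infty+1)^{-1}g$. As $(h_\infty+1)^{-1}$ is compact, this proves norm convergence, and hence the gap for $h^\circ$. By min-max, the third eigenvalue of $h$ is at least that of $h^\circ$. ∎

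Since $t\to0$, the lemma also confirms that $v$ is odd. It is then the Dirichlet ground state on $\Lambda_1$.

### 2.2 Weights

Define
$$G(x)=\exp\Big(\tfrac9{10}\mathcal A\big(\min\{|x-x_L|,|x+x_L|,\tfrac L2-R\}\big)\Big),\qquad\delta=e^{-\frac95\mathcal A(L/2-R)}.$$
The function $G\ge1$ is even, bounded and Lipschitz. It equals $\delta^{-1/2}$ on $S$, and $|\nabla G|^2\le0.81\,VG^2$. By (1.1),
$$t\le\delta\le t^{7/8}.\tag{2.2}$$
With gradients taken on $\Lambda_1\cup\Lambda_2$, put
$$\|f\|_*^2=\int|\nabla(Gf)|^2+(1+V)|Gf|^2,\qquad\|f\|_S^2=\int_S|\nabla f|^2+(1+V)|f|^2 .$$
Then $\|f\|_S^2\le\delta\|f\|_*^2$ and $\mathfrak q(f)\le C\|f\|_*^2$. Since $G\le C_\eta$ on $\{V\le1/\eta\}$,
$$\|Gf\|^2\le\eta\|f\|_*^2+C_\eta\|f\|^2\qquad(\eta>0).\tag{2.3}$$
Agmon's identity $\operatorname{Re}\mathfrak q(G^2f,f)=\mathfrak q(Gf)-\int|\nabla G|^2|f|^2$ and (2.3) give
$$\|f\|_*^2\le C\operatorname{Re}\mathfrak q(G^2f,f)+C'\|f\|^2.\tag{2.4}$$
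Multiplication by $G^2$ preserves both form domains. Hence
$$\|u\|_*+\|v\|_*+\|v^\circ\|_*+\|GP^\sharp\|+\|GQ^\sharp G^{-1}\|\le C.\tag{2.5}$$

### 2.3 Two unitaries

**Lemma 2.2.** There are unitaries $J_0,J_1$ on $L^2(\mathbb R^d)$, commuting with the reflection, with the following properties. Both satisfy $Ju=u$, $Jv^\circ=v$ and
$$\|GJ^{\pm1}G^{-1}\|\le C,\qquad\|(J-1)G^{-1}\|\le C\sqrt\delta,\qquad\|G^{-1}(J-1)G^{-1}\|\le C\delta.\tag{2.6}$$
Moreover $J_0^*\mathcal Q\subset\mathcal Q^\circ$, $J_1\mathcal Q^\circ\subset\mathcal Q$, and
$$\mathfrak q(J_0^*f)+t|\langle v,f\rangle|^2\le\mathfrak q(f)+C\delta\|Qf\|_*^2\qquad(f\in\mathcal Q),\tag{2.7}$$
$$\mathfrak q(J_1f)\le\mathfrak q(f)+t|\langle v^\circ,f\rangle|^2+C\delta\|Q^\circ f\|_*^2\qquad(f\in\mathcal Q^\circ).\tag{2.8}$$
Finally, $J_0$ is a rotation in the plane spanned by $v^\circ$ and $v$, by an angle at most $C\sqrt t$.

*Proof.* **Step 1: a unitary that removes jumps.** Fix an even Lipschitz function $\rho$ on $\mathbb R$ with $\rho(0)=0$, $\rho>0$ elsewhere, $\rho(y)=1$ for $|y|\ge1$, and $\int_0^1\rho^2=1$. Put $\ell(y)=\int_0^y\rho^2$. Let $U$ be the identity on even functions, and on odd functions set
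$$(Uf)(x^1,x')=\rho(x^1)\,f(\ell(x^1),x').$$
Then $U$ is unitary and $U-1=1_S(U-1)1_S$. In particular $U$ commutes with $G$ and satisfies (2.6).

For odd $f$ we have $\partial_{x^1}Uf=\rho'\,f\circ\ell+\rho^2U\partial_{x^1}f$. The first term is controlled by
$$\sup_{0<y<1}|f(y,x')|^2\le2\int_0^1\big(|f|^2+|\partial_{x^1}f|^2\big)\,dy.$$
Transverse derivatives commute with $U$, and $V(\ell(x^1),x')\asymp V(x)$ on $S$. Thus $\|Uf\|_S\le C\|f\|_S$ on $\mathcal Q^\circ$. Since $\rho(0)=0$, the function $Uf$ has no jump at $x^1=0$. So $U\mathcal Q^\circ\subset\mathcal Q$.

**Step 2: $v$ is close to $v^\circ$.** We claim that
$$\|v-v^\circ\|\le C\sqrt t,\qquad\|G^{-1}(v-v^\circ)\|\le C\delta.\tag{2.9}$$
We have $\gamma\|Q^\circ v\|^2\le\mathfrak q(v)=t$, $v\perp u$ and $\langle v,v^\circ\rangle>0$. This gives the first bound, and also $1-\langle v,v^\circ\rangle\le Ct$.

For the second bound, let $\|g\|=1$ and $z=(h^\circ)^{-1}Q^\circ G^{-1}g$. Then $\|z\|+\|Gh^\circ z\|\le C$, so $\|z\|_*\le C$ by (2.4). Since $Uz\in\mathcal Q$,
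$$|\langle g,G^{-1}Q^\circ v\rangle|=|\mathfrak q(z,v)|=|t\langle Uz,v\rangle+\mathfrak q(z-Uz,v)|\le Ct+C\|z\|_S\|v\|_S\le C\delta .$$
This proves (2.9).

**Step 3: rotations.** For real unit vectors $v',v''$ at an angle $\vartheta<\pi/2$, the rotation in their plane taking $v'$ to $v''$ is
$$O_{v'\to v''}=1+|v''-v'\rangle\langle v'|-\frac{|v'+v''\rangle\langle v''-v'\cos\vartheta|}{1+\cos\vartheta}.$$
Its inverse is $O_{v''\to v'}$. Define
$$J_0=O_{v^\circ\to v},\qquad J_1=O_{Uv^\circ\to v}\,U .$$
In both cases the two vectors are odd. By Steps 1 and 2 they satisfy
$$\|Gv'\|+\|Gv''\|+\mathfrak q(v'+v'')\le C,\qquad\|v''-v'\|^2+\|G^{-1}(v''-v')\|\le C\delta .$$
The formula therefore gives (2.6) for $O$, and $\|O-1\|\le C\sqrt\delta$. For $J_1$, use $OU-1=(O-1)+(U-1)+(O-1)(U-1)$.

If $g\perp v'$, then $Og=g-\zeta(v'+v'')$ with $|\zeta|\le|\langle v''-v',g\rangle|\le C\delta\|Gg\|$. Also $\mathfrak q(Ug)\le\mathfrak q(g)+C\|g\|_S^2$ for all $g\in\mathcal Q^\circ$. It follows that
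$$\mathfrak q(J_0^*Qf)\le\mathfrak q(Qf)+C\delta\|Qf\|_*^2,\qquad\mathfrak q(J_1Q^\circ f)\le\mathfrak q(Q^\circ f)+C\delta\|Q^\circ f\|_*^2 .$$
Now $JQ^\circ=QJ$. Moreover $\mathfrak q(f)=\mathfrak q(Q^\circ f)$ on $\mathcal Q^\circ$, and $\mathfrak q(f)=t|\langle v,f\rangle|^2+\mathfrak q(Qf)$ on $\mathcal Q$. This gives (2.7) and (2.8). ∎

The next lemma is needed only for the modes $\varphi_\pm$ in Theorem 2(b).

**Lemma 2.3.** $\|\varphi_+-u_1\|\le C\sqrt\delta$ and $|\langle\varphi_+,u_2\rangle|\le C\delta$.

*Proof.* Agmon's identity for $h_\infty$, with truncated weights, gives
$$\int e^{\frac95\mathcal A(|x|)}\big(|\nabla\varphi|^2+(1+|x|^s)\varphi^2\big)<\infty .$$
Cut $\varphi$ off between the radii $L/2-R$ and $L/2-R+1$, and place a copy in each well. The copies do not interact, so $e_L\le e_{\rm H}+C\delta$.

Next cut $\varphi_1$ off inside $S$, normalize, and move the origin to $x_L$. By (2.1) and (2.5), this gives $f\ge0$ with $\|f-\varphi_1\|\le C\sqrt\delta$ and $\mathcal E_{\rm H}[f]\le e_{\rm H}+C\delta$. But
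$$\mathcal E_{\rm H}[f]-e_{\rm H}=\langle f,h_\infty f\rangle+\tfrac\lambda4D(f^2-\varphi^2)\ge\|f-\varphi\|^2/C .$$
Together with (2.9), this proves the first claim.

On $\Lambda_1$ we have $u_2=(v^\circ-v)/\sqrt2$. So $\Lambda_1$ contributes $O(\delta)$ to $\langle\varphi_+,u_2\rangle$, by (2.9) and $\|G\varphi_+\|\le C$. On $\Lambda_2$, convexity of $\mathcal A$ and $|x-x_L|+|x+x_L|\ge L$ give $e^{\frac9{10}\mathcal A(|x-x_L|)}G(x)\ge\delta^{-1}$. So $\Lambda_2$ also contributes $O(\delta)$, by Cauchy–Schwarz. ∎

## 3. Decoupling the many-body problem

Put $M=N-1$. Since $\hat w\ge0$,
$$w(x-y)=\int\Phi_\alpha(x)\Phi_\alpha(y)\,d\nu(\alpha),$$
where $\nu$ is a finite positive measure and the $\Phi_\alpha$ are sines and cosines.

Let $w^\circ(x,y)$ equal $w(x-y)$ if $x,y$ lie in the same half-space, and $0$ otherwise. Both kernels have the form $\int F_\alpha(x)F_\alpha(y)\,d\nu^\sharp$, with $F_\alpha$ real and $|F_\alpha|\le1$. For $w^\circ$ the family consists of the functions $1_{\Lambda_i}\Phi_\alpha$.

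Write $\bar F=\langle u,Fu\rangle$ and $F^c=F-\bar F$, and define
$$K^\sharp=d\Gamma(h^\sharp)+W^\sharp,\qquad W^\sharp=\frac\lambda{2M}\int\Big(\sum_jF_\alpha(x_j)-M\bar F_\alpha\Big)^2d\nu^\sharp\ge0 .$$
Expanding the square gives
$$W^\sharp=\frac\lambda M\sum_{i<j}\int F^c_\alpha(x_i)F^c_\alpha(x_j)\,d\nu^\sharp+\frac{\lambda N}{2M}w(0)-\frac\lambda2\int\bar F_\alpha^2\,d\nu^\sharp,\tag{3.1}$$
$$H=K+Ne_L-\frac{\lambda N}{2M}w(0)+\frac\lambda2D(u^2).\tag{3.2}$$
For normalized $\Psi$, the definition of $W^\sharp$ also gives
$$\int\|d\Gamma(F^c_\alpha)\Psi\|^2d\nu^\sharp\le CN\big(1+\langle W^\sharp\rangle_\Psi\big).\tag{3.3}$$

We write $A_{(j)}$ for $A$ acting on particle $j$, and $\Gamma(J)=J^{\otimes N}$. For $N$-body functions, $\|\cdot\|_*$ is taken in $x_1$, with values in $L^2$ of the other variables. The form inequalities of Section 2 extend to such functions by summing over an orthonormal basis.

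**Lemma 3.1 (decay of the excited particles).** Fix $E$. Every normalized $\Psi\in\operatorname{Ran}1(K^\sharp\le E)$ satisfies $\|Q^\sharp_{(1)}\Psi\|_*^2\le C/N$.

*Proof.* We omit $\sharp$. Let $\mathfrak m$ and $\mathfrak m'$ be the maxima of $\|Q_{(1)}\Psi\|_*$ and $\|G_{(1)}Q_{(1)}\Psi\|$ over the unit sphere of this finite-dimensional space. Since $K\ge\gamma\,d\Gamma(Q)$, we have $\|Q_{(1)}\Psi\|^2\le C/N$.

With $Y_\alpha=\sum_{j\ge2}F_\alpha^c(x_j)$, write
$$K=h_{(1)}+K'+W_1,\qquad W_1=\frac\lambda M\int F_\alpha(x_1)Y_\alpha\,d\nu .$$
Here $K'\ge0$ acts only on $x_2,\dots,x_N$, because $\int F_\alpha(x_1)^2d\nu=w(0)$.

Put $Y=(\int Y_\alpha^2\,d\nu)^{1/2}$. Then $|W_1|\le CY/N\le C$, and $\|Y\Psi\|\le C\sqrt N$ by (3.3). Since $Y$ commutes with $P_{(1)}$, (2.5) yields $\|G_{(1)}W_1P_{(1)}\Psi\|\le CN^{-1/2}$.

The function $\Theta=Q_{(1)}\Psi$ solves
$$(h_{(1)}+K')\Theta=Q_{(1)}K\Psi-Q_{(1)}W_1\Theta-Q_{(1)}W_1P_{(1)}\Psi .$$
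The vector $K\Psi$ lies in the same spectral subspace and has norm at most $E$. Take the scalar product with $G_{(1)}^2\Theta$, drop the nonnegative $K'$ term, and use (2.4) and (2.5). This gives
$$\mathfrak m^2\le C\mathfrak m'\big(\mathfrak m'+N^{-1/2}\big)+C/N .$$
By (2.3), $\mathfrak m'^2\le\eta\,\mathfrak m^2+C_\eta/N$. Choosing $\eta$ small finishes the proof. ∎

Call a self-adjoint one-body operator $A$ *small* if
$$\|A\|\le C,\qquad\langle u,Au\rangle=0,\qquad\|G^{-1}AG^{-1}\|\le C\delta .$$
There are two examples. If $F$ is a real function with $|F|\le C$ supported in $S$, then $F^c$ is small. If $F$ is any real function with $|F|\le C$ and $J\in\{J_0,J_1\}$, then
$$J^*FJ-F=(J-1)^*F+F(J-1)+(J-1)^*F(J-1)$$
is small by (2.6).

**Lemma 3.2.** Let $\Psi$ be symmetric and normalized, with $\|G_{(1)}Q^\sharp_{(1)}\Psi\|^2\le C/N$. Put $\tau=\delta(1+\langle\mathcal N_{v^\sharp}\rangle_\Psi)^{1/2}$.

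(a) If $\langle u,Au\rangle=0$ and $\|P^\sharp AP^\sharp\|\le C\delta$, then $\|d\Gamma(A)\Psi\|\le C\sqrt N(\|A\|+\tau)$. This applies to every small $A$.

(b) If $A$ is small and $A'$ is self-adjoint with $\|A'\|\le C$, then
$$N\big|\langle A_{(1)}A'_{(2)}\rangle_\Psi\big|\le C\tau\big(1+N^{-1/2}\|d\Gamma(A')\Psi\|\big).$$

*Proof.* We omit $\sharp$, and write $\Pi_f=|f\rangle\langle f|$.

(a) Suppose that $\Pi$ is an orthogonal projection and $\Pi B\Pi=0$. We claim that
$$\|d\Gamma(B)\Psi\|\le2\|B\|\sqrt N\,\langle d\Gamma(\Pi^\perp)+1\rangle_\Psi^{1/2}.$$
Write $B=B\Pi^\perp+B'$ with $B'=\Pi^\perp B\Pi$. The first part contributes at most $N\|B\|\|\Pi^\perp_{(1)}\Psi\|$. For the second,
$$\|d\Gamma(B')\Psi\|^2=N\|B'_{(1)}\Psi\|^2+NM\big\langle B'^*_{(2)}\Psi,B'^*_{(1)}\Psi\big\rangle\le\|B\|^2\big(N+N^2\|\Pi^\perp_{(1)}\Psi\|^2\big).$$
This proves the claim. Apply it to $(B,\Pi)=(A-PAP,P)$ and to $(PAP,\Pi_u)$.

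(b) Put $Y=\sum_{j\ge2}A'_{(j)}$, so that $M\langle A_{(1)}A'_{(2)}\rangle_\Psi=\langle A_{(1)}Y\rangle_\Psi$. The operator $Y$ commutes with all operators on particle 1. Since $\Pi_uA\Pi_u=0$,
$$A=\Pi_u^\perp AP+\Pi_uA\Pi_u^\perp+\Pi_vAQ+QAQ .$$
In the first three terms, let $Y$ act on the side carrying $P$, $\Pi_u$ and $\Pi_v$, respectively. By (2.5), each contributes at most
$$C\delta\big(\|(\Pi_v)_{(1)}\Psi\|+\|G_{(1)}Q_{(1)}\Psi\|\big)\|Y\Psi\|\le C\tau N^{-1/2}\|Y\Psi\|.$$
The last term contributes at most $C\delta\|Y\|\,\|G_{(1)}Q_{(1)}\Psi\|^2\le C\delta$. Finally, $\|Y\Psi\|\le\|d\Gamma(A')\Psi\|+C$. ∎

**Proposition 3.3 (decoupling).** Fix $E$.

(a) If $\Psi\in\operatorname{Ran}1(K\le E)$ and $\Xi=\Gamma(J_0)^*\Psi$, then
$$\langle K\rangle_\Psi\ge\big\langle K^\circ+(1-t^{1/8})\,t\,\mathcal N_{v^\circ}-Ct^{5/8}\big\rangle_\Xi .$$

(b) If $\Xi\in\operatorname{Ran}1(K^\circ\le E)$ and $\Psi=\Gamma(J_1)\Xi$, then
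$$\langle K\rangle_\Psi\le\big\langle K^\circ+(1+t^{1/8})\,t\,\mathcal N_{v^\circ}+Ct^{5/8}\big\rangle_\Xi .$$

*Proof.* Normalize the vectors. In both cases $\Psi=\Gamma(J)\Xi$. Put
$$n_-=\langle\mathcal N_v\rangle_\Psi=\langle\mathcal N_{v^\circ}\rangle_\Xi,\qquad\tau=\delta(1+n_-)^{1/2}.$$
By Lemma 3.1, (2.6) and $JQ^\circ=QJ$, Lemma 3.2 applies to $\Psi$ with $Q$, and to $\Xi$ with $Q^\circ$.

*One-body terms.* By (2.7), (2.8) and Lemma 3.1, the difference
$$\langle d\Gamma(h)\rangle_\Psi-\langle d\Gamma(h^\circ)\rangle_\Xi-tn_-$$
is at least $-C\delta$ in case (a), and at most $C\delta$ in case (b).

*Interaction across the hyperplane.* Put $F_{\alpha,i}=1_{S\cap\Lambda_i}\Phi_\alpha$. By the support condition on $w$,
$$w-w^\circ=\int(F_{\alpha,1}\otimes F_{\alpha,2}+F_{\alpha,2}\otimes F_{\alpha,1})\,d\nu .$$
The right side of (3.1) is linear in the kernel, and each $F_{\alpha,i}^c$ is small. So Lemma 3.2 gives
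$$|\langle W-W^\circ\rangle_\Psi|\le C(\tau+\tau^2).\tag{3.4}$$

*Conjugation by $J$.* Put $A_\alpha=J^*F^c_\alpha J-F_\alpha^c$ and $A'_\alpha=J^*F_\alpha^cJ+F^c_\alpha$, for the family belonging to $w^\circ$. By (3.1) and permutation symmetry,
$$\langle W^\circ\rangle_\Psi-\langle W^\circ\rangle_\Xi=\frac{\lambda N}2\int\big\langle(A_\alpha)_{(1)}(A'_\alpha)_{(2)}\big\rangle_\Xi\,d\nu^\circ .$$
Each $A_\alpha$ is small.

In case (b), write $A'_\alpha=2F_\alpha^c+A_\alpha$, and apply (3.3) to $\Xi$. In case (a), write $A'_\alpha=2J^*F_\alpha^cJ-A_\alpha$, and apply (3.3) to $\Psi$. In that case $tn_-\le E$, so $\tau\le C$, and $\langle W^\circ\rangle_\Psi\le C$ by (3.4).

With Lemma 3.2(a), both cases give $\int\|d\Gamma(A'_\alpha)\Xi\|\,d\nu^\circ\le C\sqrt N(1+\tau)$. Lemma 3.2(b) then gives
$$|\langle W^\circ\rangle_\Psi-\langle W^\circ\rangle_\Xi|\le C(\tau+\tau^2).$$

Finally, (2.2) gives $\tau\le t^{7/8}+t^{3/8}(tn_-)^{1/2}$. Hence $C(\delta+\tau+\tau^2)\le t^{1/8}\,tn_-+C't^{5/8}$. ∎

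## 4. One well with a variable number of particles

In this section the origin is at $x_L$. Let $q$ project onto the orthogonal complement of $\varphi_1$ in $L^2(\Lambda_1)$. Let $\mathcal F$ be the Fock space over $\operatorname{Ran}q$, with number operator $\mathcal N$. Put $b_\alpha=\langle\varphi_1,\Phi_\alpha\varphi_1\rangle$ and $f_\alpha=q\Phi_\alpha\varphi_1$.

For a bounded real sequence $y$ and $\zeta\in\mathbb R$, define
$$B_\alpha=a^*(f_\alpha)y(\mathcal N)+y(\mathcal N)a(f_\alpha)+M^{-1/2}d\Gamma\big(q(\Phi_\alpha-b_\alpha)q\big)1_{\mathcal N\le N}+\zeta b_\alpha,$$
$$\mathsf K[y,\zeta]=d\Gamma(h_L)+\frac\lambda2\int B_\alpha^2\,d\nu ,$$
the latter as a quadratic form. If $|y|\le C$, then
$$\|(B_\alpha-\zeta b_\alpha)\Omega\|\le C\|(\mathcal N+1)^{1/2}\Omega\|.\tag{4.1}$$
For real $n\in[0,N]$ put
$$\mathsf K_n=\mathsf K[y_n,\zeta_n],\qquad y_n(l)=\sqrt{(n-l)_+/M},\qquad\zeta_n=(n-M/2)/\sqrt M .$$
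Let $\mathsf e_n$ be its lowest eigenvalue and $\Omega_n$ a normalized ground state.

For integer $n$, the excitation map of [LNSS] identifies $L^2_{\rm sym}(\Lambda_1^n)$ with $\mathcal F^{\le n}$ through
$$(\Omega^l)_{l\le n}\longmapsto\sum_l\frac{a^*(\varphi_1)^{n-l}}{\sqrt{(n-l)!}}\,\Omega^l .$$
It turns $a(\varphi_1)$, acting from $n$ to $n-1$ particles, into $\sqrt{n-\mathcal N}$. It therefore turns the part of $K^\circ$ describing $n$ particles in $\Lambda_1$ into $\mathsf K_n|_{\mathcal F^{\le n}}$. The subspace $\mathcal F^{\le n}$ reduces $\mathsf K_n$, and $\mathsf K_n\ge\gamma n$ on its complement. So for $n$ near $N/2$ the extension to $\mathcal F$ does not change the low spectrum.

Define $b_\alpha^\infty,f_\alpha^\infty$ in the same way from $\varphi$. The limiting operator is
$$\mathbb K_\xi=d\Gamma(h_\infty)+\frac\lambda2\int\Big(\frac{a^*(f^\infty_\alpha)+a(f^\infty_\alpha)}{\sqrt2}+\xi b^\infty_\alpha\Big)^2d\nu .$$
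Normal ordering gives $\mathbb K_0=\mathbb H+\frac\lambda4(w(0)-D(\varphi^2))$. Call its lowest eigenvalue $\mathsf e_\infty$.

Let $z$ be the minimizer in (1.2), and apply to $\mathbb K_\xi$ the Weyl shift $a(g)\mapsto a(g)+\xi\langle g,z\rangle/\sqrt2$. The linear terms vanish by the Euler–Lagrange equation
$$h_\infty z+\lambda\int\big(b_\alpha^\infty+\langle f^\infty_\alpha,z\rangle\big)f_\alpha^\infty\,d\nu=0 .$$
The constant term is $\kappa\xi^2/2$. Thus
$$\mathbb K_\xi\ \text{ is unitarily equivalent to }\ \mathbb K_0+\kappa\xi^2/2.\tag{4.2}$$

**Lemma 4.1.** Along a sequence $N,L\to\infty$, suppose that $|y|\le C$, that $y(l)\to2^{-1/2}$ for each $l$, and that $\zeta\to\xi$. Then $(\mathsf K[y,\zeta]+1)^{-1}\to(\mathbb K_\xi+1)^{-1}$ in norm. Both resolvents are extended by zero to the Fock space over $L^2(\mathbb R^d)$.

*Proof.* Put
$$\mathsf A=(1+d\Gamma(h_L))^{-1/2}=\pi^{-1/2}\int_0^\infty r^{-1/2}e^{-r}\,\Gamma(e^{-rh_L}q)\,dr .$$
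By Lemma 2.1, the compact operators $e^{-rh_L}q$ converge in norm and have norm at most $e^{-\gamma r}<1$. Hence $\mathsf A$ converges in norm to the compact operator $(1+d\Gamma(h_\infty))^{-1/2}$.

By (4.1), the operators $B_\alpha\mathsf A$ are uniformly bounded. They change the particle number by at most one, and each block between fixed sectors converges in norm. So they and their adjoints converge strongly.

It follows that $\mathsf M=\frac\lambda2\int(B_\alpha\mathsf A)^*B_\alpha\mathsf A\,d\nu\ge0$ converges strongly, and so does $(1+\mathsf M)^{-1}$. Since the limit of $\mathsf A$ is compact, $(\mathsf K+1)^{-1}=\mathsf A(1+\mathsf M)^{-1}\mathsf A$ converges in norm. ∎

**Proposition 4.2.**

(a) For all $n\in[0,N]$, we have $\mathcal N+(n-N/2)^2/N\le C(\mathsf K_n+1)$.

Now fix $X$. The following hold uniformly for $n=N/2+k$ with $|k|\le X\sqrt N$.

(b) We have $\mathsf e_n=\mathsf e_\infty+\kappa k^2/(2N)+o(1)$. This eigenvalue is simple, with gap $\gamma_{\rm B}+o(1)$. Each moment $\langle\mathcal N^r\rangle_{\Omega_n}$ is bounded, and tends to $m_r$ if $k/\sqrt N\to0$.

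(c) For integer $n$, the phases can be chosen so that $\|\Omega_{n+1}-\Omega_n\|\le CN^{-1/2}$.

(d) For $k\in\frac12\mathbb Z$,
$$\mathsf e_{N/2+k}+\mathsf e_{N/2-k}-2\mathsf e_{N/2}=(1+o(1))\,\kappa k^2/N .$$

*Proof.* (a) We have $\mathsf K_n\ge\gamma\mathcal N$. By (4.1),
$$\zeta_n^2\int b_\alpha^2\,d\nu\le2\int B_\alpha^2\,d\nu+C(\mathcal N+1).$$
It remains to note that $\int b_\alpha^2\,d\nu\to D(\varphi^2)>0$.

(b) Apply Lemma 4.1 and (4.2) along subsequences on which $k/\sqrt N$ converges. This gives the spectral statements and convergence of the ground state projections. It remains to bound all moments, since their convergence then follows. We use a known commutator argument, see [BBR, Section 2].

Let $\rho(l)=e^{a\min(l,l_0)}$ with $0<a\le1$, and write $\rho=\rho(\mathcal N)$. Let $\Omega^l$ be the components of $\Omega=\Omega_n$. The off-diagonal blocks of $\mathsf K_n$ vanish for $|l-l'|>2$, and are $O(l+1)$ otherwise. Hence
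$$\langle\mathsf K_n-\mathsf e_n\rangle_{\rho\Omega}=-\frac12\sum_{l,l'}\big(\rho(l)-\rho(l')\big)^2\langle\Omega^l,\mathsf K_n\Omega^{l'}\rangle\le Ca^2\langle\mathcal N+1\rangle_{\rho\Omega}.$$
For small fixed $a$, this gives $\langle\mathcal N\rangle_{\rho\Omega}\le C_1\|\rho\Omega\|^2$. By Markov's inequality, at least half of $\|\rho\Omega\|^2$ comes from $\mathcal N\le2C_1$. So $\|\rho\Omega\|^2\le2e^{4aC_1}$. Letting $l_0\to\infty$ bounds an exponential moment.

(c) Both $|y_{n+1}-y_n|$ and $|\zeta_{n+1}-\zeta_n|$ are at most $M^{-1/2}$. Let $\Theta$ be the component of $\Omega_{n+1}$ orthogonal to $\Omega_n$. By (a) and (b),
$$C^{-1}\langle\mathcal N+1\rangle_\Theta\le\langle\mathsf K_n-\mathsf e_{n+1}\rangle_\Theta=\langle\Theta,(\mathsf K_n-\mathsf K_{n+1})\Omega_{n+1}\rangle\le CN^{-1/2}\langle\mathcal N+1\rangle_\Theta^{1/2}.$$
So $\|\Theta\|\le CN^{-1/2}$. Choose the phases successively so that $\langle\Omega_n,\Omega_{n+1}\rangle>0$.

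(d) We may assume that $k\ge\frac12$ and that $\xi=k/\sqrt M$ converges. If the limit is positive, (b) suffices. So suppose $\xi\to0$, and put
$$y^\pm=\frac{y_{N/2\pm k}-y_{N/2}}\xi,\qquad\mathsf K^\pm(z)=\mathsf K\big[y_{N/2}+zy^\pm,\ \zeta_{N/2}\pm z\big].$$
Then $\mathsf K^\pm(0)=\mathsf K_{N/2}$ and $\mathsf K^\pm(\xi)=\mathsf K_{N/2\pm k}$.

For all $l$ we have $|y^\pm(l)|\le k^{-1/2}\le\sqrt2$. For $l\le N/4$, Taylor's formula gives $|y^\pm(l)|\le CN^{-1/2}$ and $|y^+(l)+y^-(l)|\le C\xi/N$. Therefore
$$|y^+(l)+y^-(l)|\le C(l+1)/N\qquad\text{for all }l.\tag{4.3}$$

The forms $\mathsf K^\pm(z)$ are quadratic polynomials in $z$. Their nonconstant coefficients are bounded by $C(\mathsf K_{N/2}+1)$, and $\mathsf K_{N/2}$ has a uniform gap. By analytic perturbation theory [Ka, VII.4], their lowest eigenvalues $\mathsf e^\pm(z)$ extend to uniformly bounded analytic functions on a fixed complex disc around $0$.

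For real $z$, Lemma 4.1 and (4.2) give $\mathsf e^\pm(z)\to\mathsf e_\infty+\kappa z^2/2$. By Vitali's theorem and Cauchy's estimates,
$$\mathsf e^\pm(\xi)=\mathsf e_{N/2}+(\mathsf e^\pm)'(0)\,\xi+\big(\kappa/2+o(1)\big)\xi^2 .$$
When the two first derivatives are added, the terms from $\pm zb_\alpha$ cancel. With $\tilde y=(y^++y^-)(\mathcal N)$, $\Omega=\Omega_{N/2}$, and $B_\alpha$ taken at $z=0$,
$$(\mathsf e^+)'(0)+(\mathsf e^-)'(0)=\lambda\operatorname{Re}\int\big\langle B_\alpha\Omega,\big(a^*(f_\alpha)\tilde y+\tilde y\,a(f_\alpha)\big)\Omega\big\rangle\,d\nu=O(1/N).$$
The last step uses (4.3) and the third moment bound in (b). Since $\xi\ge1/(2\sqrt N)$, we have $\xi/N=o(\xi^2)$, and (d) follows. ∎

## 5. Proof of Theorem 1

### 5.1 The imbalance representation

Decompose an $N$-body vector according to the value $k$ of $Z$. Apply the excitation map in each half-space, identifying the half-spaces by reflection. The vector becomes a sequence $\Xi=(\Xi_k)_{k\in\mathbb Z+N/2}$ with
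$$\Xi_k\in\mathcal F^{\le N/2+k}\otimes\mathcal F^{\le N/2-k}\subset\mathcal F\otimes\mathcal F,$$
and $\Xi_k=0$ for $|k|>N/2$. On the $k$-th component, $K^\circ$ acts as
$$K_k^\circ=\mathsf K_{N/2+k}\otimes1+1\otimes\mathsf K_{N/2-k}.$$
Let $\mathcal N_1,\mathcal N_2$ be the number operators of the two factors. By Proposition 4.2(a),
$$\mathcal N_1+\mathcal N_2+Z^2/N\le C(K^\circ+1).\tag{5.1}$$

Since $v^\circ=(\varphi_1-\varphi_2)/\sqrt2$,
$$\langle\mathcal N_{v^\circ}\rangle_\Xi=\frac12\sum_k\Big\|\sqrt{\tfrac N2+k+1-\mathcal N_1}\;\Xi_{k+1}-\sqrt{\tfrac N2-k-\mathcal N_2}\;\Xi_k\Big\|^2 .$$
For $0\le l\le N/2\pm k\le N$ we have $|\sqrt{N/2\pm k-l}-\sqrt{N/2}|\le C(|k|/\sqrt N+\sqrt l)$. With (5.1), this gives
$$\Big|\langle\mathcal N_{v^\circ}\rangle_\Xi^{1/2}-\tfrac12\sqrt N\,\|\partial\Xi\|\Big|\le C\langle K^\circ+1\rangle_\Xi^{1/2}.\tag{5.2}$$

Put $\mathcal E_*=2\mathsf e_{N/2}$ and $\mathcal E_k=\mathsf e_{N/2+k}+\mathsf e_{N/2-k}$. Define $E_*$ by
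$$H-E_*=K-\mathcal E_* .$$
The expansion of $E_*$ in Theorem 1 follows from (3.2), Lemma 2.1 and Proposition 4.2(b).

Fix $\gamma_0<\gamma_1<\gamma_2<\gamma_{\rm B}$. By (5.1), we can fix $X>1$ so large that
$$K_k^\circ-\mathcal E_*\ge\gamma_2\quad\text{and}\quad\kappa k^2/N\ge\gamma_2\qquad\text{for }|k|\ge(X-1)\sqrt N .$$
Put $\chi_k=\min\{1,(X-|k|/\sqrt N)_+\}$. For $|k|\le X\sqrt N$ put $\mathbf\Omega_k=\Omega_{N/2+k}\otimes\Omega_{N/2-k}$. Define the contraction $\mathcal I$ by $(\mathcal Ic)_k=c_k\chi_k\mathbf\Omega_k$, which is zero when $\chi_k=0$.

By Proposition 4.2(c), consecutive vectors $\chi_k\mathbf\Omega_k$ differ by $O(N^{-1/2})$. Hence
$$\|\partial\mathcal Ic\|\le\|\partial c\|+CN^{-1/2}\|c\|,\qquad\|\partial\mathcal I^*\Xi\|\le\|\partial\Xi\|+CN^{-1/2}\|\Xi\|.\tag{5.3}$$
Below, $\eta=o(1)$ denotes a positive quantity independent of $j$ and of the vectors considered.

### 5.2 Upper bound

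Suppose $\varepsilon_j\le\gamma_1$. Let $c$ be a unit vector in the span of the first $j+1$ eigenvectors of $H_{\rm rot}$, and put $\Psi=\Gamma(J_1)\mathcal Ic$. The vector $\mathcal Ic$ lies in $\operatorname{Ran}1(K^\circ\le C)$. Propositions 3.3(b) and 4.2(d), with (5.2) and (5.3), give
$$\langle K-\mathcal E_*\rangle_\Psi\le(1+\eta)\Big(\frac\kappa N\|k\chi c\|^2+\frac{Nt}4\|\partial c\|^2\Big)+Ct^{5/8}\le\varepsilon'-\gamma_2\big(1-\|\Psi\|^2\big),$$
where $\varepsilon'=(1+\eta)\varepsilon_j+Ct^{5/8}<\gamma_2$. The second inequality uses $\kappa k^2/N\ge\gamma_2$ wherever $\chi_k<1$.

It follows that $\Psi\ne0$, and that the right side is at most $\varepsilon'\|\Psi\|^2$. By min-max,
$$E_j-E_*\le(1+\eta)\varepsilon_j+Ct^{5/8}.\tag{5.4}$$

### 5.3 Lower bound

Suppose $E_j-E_*\le\gamma_1$. Let $\Psi$ be a unit vector in the span of the first $j+1$ eigenvectors of $H$. Put
$$\Xi=\Gamma(J_0)^*\Psi,\qquad n_-=\langle\mathcal N_{v^\circ}\rangle_\Xi,\qquad c=\mathcal I^*\Xi,\qquad\Xi^0=(c_k\mathbf\Omega_k)_k,$$
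$$\mathcal R=\langle K^\circ-\mathcal E_*\rangle_\Xi-\sum_k(\mathcal E_k-\mathcal E_*)|c_k|^2 .$$
We claim that
$$\mathcal R\ge\gamma_2\big(1-\|c\|^2\big),\qquad\langle K^\circ+1\rangle_{\Xi-\Xi^0}\le C\mathcal R.\tag{5.5}$$

To see this, write $\Xi_k=d_k\mathbf\Omega_k+\Xi_k'$ with $\Xi'_k\perp\mathbf\Omega_k$. For $|k|>X\sqrt N$, take $d_k=0$ and $\Xi'_k=\Xi_k$. Then $c_k=\chi_kd_k$, and
$$\mathcal R=\sum_k\Big[(\mathcal E_k-\mathcal E_*)(1-\chi_k^2)|d_k|^2+\langle K_k^\circ-\mathcal E_*\rangle_{\Xi_k'}\Big].$$
By Proposition 4.2(b) and the choice of $X$, each bracket is at least $\gamma_2\big[(1-\chi_k^2)|d_k|^2+\|\Xi_k'\|^2\big]$. This proves the first inequality. The second follows because $(\Xi-\Xi^0)_k=(1-\chi_k)d_k\mathbf\Omega_k+\Xi'_k$, $(1-\chi_k)^2\le1-\chi_k^2$, and $\mathcal E_*\le C$.

Propositions 3.3(a) and 4.2(d) give $\langle K^\circ\rangle_\Xi\le C$ and
$$\langle K-\mathcal E_*\rangle_\Psi\ge(1-\eta)\Big(\frac\kappa N\|kc\|^2+tn_-\Big)+\mathcal R-Ct^{5/8}.\tag{5.6}$$
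By (5.2) and (5.3),
$$tn_-\ge(1-t^{1/8})\frac{Nt}4\|\partial c\|^2-Ct^{7/8}.\tag{5.7}$$
Put $E'=E_j-E_*+Ct^{5/8}<\gamma_2$. After enlarging $\eta$, we obtain
$$(1-\eta)\langle H_{\rm rot}\rangle_c+\mathcal R\le E'.\tag{5.8}$$
By (5.5), this forces $c\ne0$ and $(1-\eta)\langle H_{\rm rot}\rangle_c\le E'\|c\|^2$. By min-max,
$$(1-\eta)\varepsilon_j\le E_j-E_*+Ct^{5/8}.\tag{5.9}$$

If one of $\varepsilon_j$ and $E_j-E_*$ is at most $\gamma_0$, then (5.4) or (5.9) shows that the other is at most $\gamma_1$. So both bounds apply, and Theorem 1 follows. ∎

## 6. Proof of Theorem 2

We use the notation of Section 5.3 with $\Psi=\Psi_0$.

**Step 1: structure of the ground state.** By Theorem 1 and (1.3), $E_0-E_*=\varepsilon_0+o(\omega)\le C\omega$. So (5.6) gives $tn_-\le C\omega$, and (5.8) gives
$$\langle H_{\rm rot}-\varepsilon_0\rangle_c+\mathcal R\le\varepsilon_0\big(1-\|c\|^2\big)+o(\omega)\le\tfrac12\mathcal R+o(\omega).$$
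Both terms on the left are nonnegative, so both are $o(\omega)$. In particular $\|c\|\to1$.

The sequence $c$ is even, because $\Psi_0$ is reflection invariant and $J_0$ commutes with the reflection. After multiplying $\Psi_0$ by a phase, the gap in (1.3) therefore gives
$$\|c-\psi\|\to0,\qquad\langle H_{\rm rot}\rangle_{c-\psi}=o(\omega).\tag{6.1}$$
Consequently
$$\|kc\|^2=\sigma^2+o(N\omega),\qquad\frac{Nt}4\|\partial c\|^2=Ntp+o(\omega).\tag{6.2}$$
We have $\mathcal N_i^2\le N\mathcal N_i$ on the $N$-body space. So (5.1) and (5.5) give
$$\|\Xi-\Xi^0\|^2+\langle\mathcal N_i\rangle_{\Xi-\Xi^0}=o(\omega),\qquad\|Z(\Xi-\Xi^0)\|^2+\|\mathcal N_i(\Xi-\Xi^0)\|^2=o(N\omega).\tag{6.3}$$
Finally, by (2.2), the quantity $\tau$ of Lemma 3.2 satisfies
$$\delta+\tau^2\le2t^{7/8}+t^{3/4}\,tn_-=o(\omega).\tag{6.4}$$

**Step 2: part (a).** By (6.1)–(6.3), both statements of (a) hold for $\Xi$. We transfer them to $\Psi_0=\Gamma(J_0)\Xi$.

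Put $g=Q^\circ v/\|Q^\circ v\|$. By Lemma 2.2,
$$\Gamma(J_0)=\exp\big(\vartheta\,[a^*(g)a(v^\circ)-a^*(v^\circ)a(g)]\big),\qquad0\le\vartheta\le C\sqrt t .$$
Also $\langle\mathcal N_g\rangle_\Xi\le C$ by (5.1). Splitting $\Xi$ according to whether $\mathcal N_g\le l$, we get for every $l\ge1$
$$\|\Psi_0-\Xi\|\le Cl^{-1/2}+2\vartheta\sqrt{(l+1)(n_-+1)}\le Cl^{-1/2}+C\sqrt{l\omega}.$$
Thus $\|\Psi_0-\Xi\|\to0$, which proves the statement about the law of $Z$.

For the second moment, let $A=J_0^*\operatorname{sgn}(x^1)J_0-\operatorname{sgn}(x^1)$. This operator is small, and $\|A\|\le C\sqrt\delta$. Lemma 3.2(a) and (6.4) give
$$\|\Gamma(J_0)^*Z\Psi_0-Z\Xi\|^2=\tfrac14\|d\Gamma(A)\Xi\|^2=o(N\omega).$$
Since $N\omega\asymp1+\sigma^2$, this proves (a).

**Step 3: part (b).** Since $J_0\varphi_i=u_i$,
$$\Gamma(J_0)^*\mathcal N_{u_1}\Gamma(J_0)=\tfrac N2+Z-\mathcal N_1,\qquad\Gamma(J_0)^*\mathcal N_{u_2}\Gamma(J_0)=\tfrac N2-Z-\mathcal N_2 .$$
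By (6.3), the second moments of combinations of $Z,\mathcal N_1,\mathcal N_2$ can be computed in $\Xi^0$, up to $o(N\omega)$.

Each $\mathbf\Omega_k$ is a product vector, and $\sum_k k|c_k|^2=0$. Since $\|kc\|^2=o(N)$, Proposition 4.2(b) gives
$$\sum_k|c_k|^2\,\big|\langle\mathcal N^r\rangle_{\Omega_{N/2\pm k}}-m_r\big|^2\to0\qquad(r=1,2).$$
Expand the squares, and use $\langle Z\rangle_\Xi=0$ for the mean. We obtain
$$\langle\mathcal N_{u_1}\rangle_{\Psi_0}=\tfrac N2-m_1+o(1),\qquad\big\langle(\mathcal N_{u_1}-\tfrac N2)^2\big\rangle_{\Psi_0}=\sigma^2+m_2+o(N\omega),$$
$$\big\langle(\mathcal N_{u_1}-\mathcal N_{u_2})^2\big\rangle_{\Psi_0}=4\sigma^2+2(m_2-m_1^2)+o(N\omega).$$
Since $m_2>m_1^2$, (1.3) shows that all main terms in (b) are of order $N\omega=1+N\sqrt t$. This proves (b) for $u_1$.

Now let $A=|\varphi_+\rangle\langle\varphi_+|-|u_1\rangle\langle u_1|$ and $\bar A=\langle u,Au\rangle$. By Lemma 2.3, $\|A\|\le C\sqrt\delta$ and $P\varphi_+=(1+O(\delta))u_1+O(\delta)u_2$. So $\|PAP\|+|\bar A|\le C\delta$. Lemma 3.2(a), applied to $A-\bar A$, and (6.4) give
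$$\big\|(\mathcal N_{\varphi_+}-\mathcal N_{u_1}-N\bar A)\Psi_0\big\|^2=o(N\omega).$$
This gives the variance of $\mathcal N_{\varphi_+}$. If $Nt=O(1)$, then $(N\bar A)^2\le CN^2t^{7/4}=o(N\omega)$, which gives the second moment about $N/2$. The modes $u_2$ and $\varphi_-$ follow by reflection.

**Step 4: part (c).** By (6.3), Proposition 4.2(c) and (6.1), $\|\partial\Xi\|=\|\partial\psi\|+o(1)$. So (5.2) gives
$$\langle v,\varrho^{(1)}v\rangle=n_-/N=p+o(1).$$
Also $\operatorname{Tr}Q\varrho^{(1)}\le C/N$, and $\langle u,\varrho^{(1)}v\rangle=0$ by reflection symmetry. Since $\varrho^{(1)}\ge0$ has trace one, the trace norm statement follows.

Finally, (5.7) and (6.2) give $tn_-\ge Ntp-o(\omega)$. Conversely, (5.6) and (6.2) give
$$tn_-\le\varepsilon_0-\frac\kappa N\sigma^2+o(\omega)=Ntp+o(\omega).$$
This proves (c). ∎
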